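# Slow semi-finite waves in degenerate chemotaxis: a shooting proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Wang, Xu and Yin stated that the Keller–Segel system with porous-medium diffusion and logistic growth has an increasing semi-finite wave with speed in $[2c_*/3,c_*)$, where $c_*$ is the speed without chemotaxis. We give an elementary proof of the existence and of both speed bounds in their whole parameter range, by shooting with two real parameters. Their remaining claim, that the wave is increasing and bounded by the carrying capacity, is false in general. We give a counterexample and prove that claim under an explicit extra condition, which is sharp in the limit of weak chemotaxis.

## 1. Introduction

Let $m>1$, $a,b,\chi>0$, $\tau\ge0$ and $K=a/b$. Traveling waves $(u,v)=(\phi,\eta)(x+ct)$ of
$$u_t=(u^m)_{xx}-\chi(uv_x)_x+u(a-bu),\qquad \tau v_t=v_{xx}-v+u$$
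satisfy
$$-(\phi^m)''+c\phi'+\chi(\eta'\phi)'=\phi(a-b\phi),\qquad -\eta''+\tau c\eta'+\eta=\phi. \tag{1}$$
A *semi-finite wave* of speed $c>0$ is a bounded continuous distributional solution of (1) with $\phi^m\in W^{1,2}_{\rm loc}$, $\phi=0$ on $(-\infty,0]$, $\phi>0$ on $(0,\infty)$, and $\phi(+\infty)=K$. The definition in [6] also requires $\phi\le K$. We treat that as a separate property.

### Previous results

For $\chi=0$, Aronson [1] (see also [2]) showed that an increasing semi-finite wave exists for exactly one speed $c_*>0$. Put $F(s)=ms^m(a-bs)$. By the principle of Benguria and Depassier [3], extended to $m>1$ in [5], $c_*$ is the maximum of
$$J(g)=2\int_0^K\sqrt{-Fgg'}\,ds$$
over $g\in C[0,K]\cap C^1(0,K)$ with $g'<0$, $g(K)=0$ and $\int g=1$. Let $\sigma=g(0)$ for the maximizer. We reprove its existence and uniqueness in Section 4.

For $m=1$, waves were constructed by Salako and Shen [8] and by Henderson and Rezek [4], among others. Shen [9] proved monotonicity for repulsive chemotaxis. For $m>1$ and $\chi>0$, the only existence statement and proof I know are those of Ji, Wang, Xu and Yin [6]. I use the numbering of their arXiv version.

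> **Statement ([6, Theorem 2.3]).** Suppose that
> $$0<\chi\le\min\Big\{\frac{2c_*}{3K^2\sigma},\ \frac{2c_*}{3K},\ \frac b{2+\tau c_*}\Big\}. \tag{H}$$
> Then there is an increasing semi-finite wave with speed $c\in[2c_*/3,c_*)$.

**This statement is false as written**, because of the word "increasing". Everything else in it holds, with the same constants.

### New results

**Theorem A.** Suppose that $\chi K<c_*$ and $\chi(2+\tau c_*)\le b$. Then there is a semi-finite wave with
$$c_*-\chi K<c<c_*.$$
It satisfies $\phi<2K$, and $\phi'>0$ on $(0,\xi_1)$, where $\xi_1=\inf\{\xi:\phi(\xi)=K\}\in(0,\infty]$. If (H) holds, then $2c_*/3<c<c_*$.

Monotonicity on the whole line depends on two decay rates, that of the signal and that of the cells. Let $\alpha=\alpha(c)$ and $\lambda=\lambda(c)$ be the positive roots of
$$\alpha^2+\tau c\alpha=1,\qquad mK^{m-1}\lambda^2+c\lambda=a.$$

**Theorem B.**

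1. If $\chi\le b$ and $\alpha(c)<\lambda(c)$, no semi-finite wave of speed $c$ satisfies $\phi\le K$. In particular, none is monotone.
2. If the wave of Theorem A has $\alpha(c)\ge\lambda(c)+4\sqrt{\chi K^{2-m}}$, then $\phi<K$ and $\phi'>0$ on all of $(0,\infty)$.

Both rates are nonincreasing in $c$. So the full conclusion of [6] holds under (H) together with
$$\alpha(c_*)\ge\lambda(c_*-\chi K)+4\sqrt{\chi K^{2-m}}.$$
I do not decide monotonicity in the window between the two parts of Theorem B. That window closes as $\chi\to0$.

**Counterexample.** Take $m=2$ and $a=b=4$. Aronson's wave is $(1-e^{-\xi})_+$, and $c_*=2$. For every $c\in(0,2)$ we have $\lambda(c)>1\ge\alpha(c)$. By Theorem B(1), the Statement fails for every $\tau\ge0$ and every $\chi$ allowed by (H).

The gap in [6] is in the proof of Lemma 3.8. A profile reaching $K$ with zero slope at a finite point is excluded there by asserting that $(\phi^m)'$ vanishes linearly in $K-\phi$. But $K$ is not an equilibrium of the equation with frozen signal $\hat\eta$. Where $\hat\eta''<0$, the order of vanishing is $\sqrt{K-\phi}$.

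### Method

The argument in [6] freezes the signal and selects a critical speed for each frozen problem. It estimates that speed variationally, builds barriers, and applies Schauder's theorem to a set of profiles.

Here (1) is treated as an autonomous initial value problem. The main observation is that a suitable distance to the state $K$ has no local maximum. So it either decreases to zero, which gives a wave, or turns around exactly once. The planar Poincaré–Miranda theorem shows that it cannot turn around for all parameters. No frozen problem, barriers or compactness in function spaces are needed. The functional $J$ appears only because $\sigma$ occurs in (H).

The shooting follows the idea of Ważewski [11]. Comparing extreme values when $b>2\chi$ is familiar from [8, 10]. No lemma of [6] is used.

## 2. A first-order system

Divide $\phi$ and $\eta$ by $K$, and replace $(a,b,c,\chi,\tau)$ by
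$$(aK^{1-m},\ aK^{1-m},\ cK^{1-m},\ \chi K^{2-m},\ \tau K^{m-1}).$$
Then $c_*$ becomes $c_*K^{1-m}$, $\sigma$ becomes $K\sigma$, and all the statements above are preserved. **From now on $K=1$ and $b=a$.** Put $f(s)=as(1-s)$.

Let $\beta=1/\alpha$, so that $\alpha\le1$, $\beta-\alpha=\tau c$ and $\alpha+\beta\ge2$. Consider the system
$$\psi:=(\phi^m)'=(c+h)\phi-P,\qquad P'=f(\phi),\qquad L'=\alpha(\phi-L),\qquad R'=\beta(R-\phi), \tag{2}$$
where
$$h=\chi\,\frac{R-L}{\alpha+\beta}.$$
It is smooth where $\phi>0$. The function $\eta=(\beta L+\alpha R)/(\alpha+\beta)$ satisfies
$$\chi\eta'=h,\qquad \eta''=\frac{\alpha L+\beta R}{\alpha+\beta}-\phi=\tau c\eta'+\eta-\phi,$$
so (2) implies (1). Conversely, every semi-finite wave solves (2) with
$$P=\int_0^\xi f(\phi),\qquad L=\alpha\int_0^\infty e^{-\alpha y}\phi(\xi-y)\,dy,\qquad R=\beta\int_0^\infty e^{-\beta y}\phi(\xi+y)\,dy. \tag{3}$$
Indeed, the second equation in (1) has only one bounded solution $\eta$, and the first can be integrated from $\xi<0$.

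Define
$$X=\phi-1,\qquad Y=R-1,\qquad Z=\alpha^2(L-1),\qquad M=\max\{|X|,|Y|,|Z|\}.$$
Differentiating the first equation in (2) shows that **at a point where $\phi>0$ and $\phi'=0$,**
$$m\phi^{m-2}\phi''=(a-\chi)X+k(Y+Z),\qquad k=\frac{\chi\beta}{\alpha+\beta}. \tag{4}$$

We use Aronson's wave $\phi_*$ in its standard phase-plane form [1, 2]. As a function of $s=\phi_*$, the flux $\psi_*=(\phi_*^m)'$ is continuous on $[0,1]$, is positive on $(0,1)$, and satisfies
$$\psi_*'=c_*-F/\psi_*,\qquad \psi_*(s)\sim c_*s\ \ (s\to0),\qquad \psi_*(1)=0. \tag{5}$$

## 3. Existence of a slower wave

Assume the hypotheses of Theorem A. Put $c_0=c_*-\chi>0$ and $\Omega=[c_0,c_*]\times[0,2]$. For $c\le c_*$,
$$2k=\chi\Big(1+\frac{\tau c}{\alpha+\beta}\Big)\le a-\chi. \tag{6}$$

### Starting at the edge

**Lemma 1.** For each $(c,r)\in\Omega$, system (2) has a solution on a maximal interval $[0,\omega)$, with $\phi>0$ on $(0,\omega)$, such that
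$$(\phi,P,L,R)(0)=(0,0,0,r),\qquad \lim_{\xi\downarrow0}\psi/\phi=c+h(0)>0.$$
The set of $(\xi,c,r)$ with $0\le\xi<\omega$ is relatively open, and the solution is continuous on it.

*Proof.* Use $s=\phi\in[0,\varepsilon]$ as the variable, and put $q=P/s$. Then $d\xi/ds=\theta:=ms^{m-2}/(c+h-q)$, and (2) becomes
$$q=\frac1s\int_0^sf(t)\theta\,dt,\qquad L=\alpha\int_0^s(t-L)\theta\,dt,\qquad R-r=\beta\int_0^s(R-t)\theta\,dt.$$
Consider continuous functions with $|q|,|L|,|R-r|\le c_0/(2+2\chi)$. For these, $c+h-q\ge c_0/2$. Also $0\le f(t)/s\le a$ for $t\le s\le1$. Hence the right sides have size and Lipschitz constant $O(\varepsilon^{m-1})$ in the supremum norm, uniformly on $\Omega$.

For small $\varepsilon$ they define a contraction, whose fixed point is continuous in $(c,r)$. Invert $\xi(s)=\int_0^s\theta$, and continue the solution in $\{\phi>0\}$ by standard ODE theory. ∎

### The distance $M$ turns at most once

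Call a point with $\phi>0$ and $M>0$ an *escape point* if, at that point,
$$\text{(i)}\ \ |Y|=M\text{ and }Y\ne X,\qquad\text{or}\qquad\text{(ii)}\ \ |X|=M\text{ and }X\phi'\ge0.$$

**Lemma 2.** Consider any solution of (2) with $\phi>0$ and $c\in[c_0,c_*]$. If $x$ is an escape point, then $M>M(x)$ immediately to the right of $x$. Moreover, $M$ has no positive local maximum.

*Proof.* In case (i), $YY'=\beta Y(Y-X)>0$. Case (ii) is clear if $X\phi'>0$. Suppose that (ii) holds with $\phi'=0$ and that (i) fails. Then $Y\ne-X$, so $XY>-M^2$. By (4) and (6),
$$m\phi^{m-2}X\phi''>(a-\chi-2k)M^2\ge0,$$
so $|X|$ has a strict local minimum. This proves the first claim.

At a positive local maximum of $M$, each of $X,Y,Z$ whose modulus equals $M$ has derivative zero. Since
$$Y'=\beta(Y-X),\qquad Z'=\alpha(\alpha^2X-Z), \tag{7}$$
we get $|X|=M$ in every case, and hence $\phi'=0$. The point is then an escape point, a contradiction. ∎

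Now take a solution from Lemma 1, for which $M(0)=1$. The functions $M$ and $\psi$ never vanish together, since a nonconstant solution cannot reach the equilibrium $(1,c,1,1)$. So $M$ has no local maximum at all in $(0,\omega)$. Consequently there is a **turning time** $T\in[0,\omega]$ such that

> $M$ is strictly decreasing on $[0,T)$ and strictly increasing on $[T,\omega)$.

On $(0,T)$ we have $0<M<1$, and there are no escape points.

**Lemma 3.**

(a) If $T=\omega$, then $\omega=\infty$, $M\to0$, and the solution extends to a semi-finite wave.

(b) If $T<\omega$ and $Y(T)=0$, then $T>0$. Moreover, $X\psi\ge0$ and $(X,\psi)\ne(0,0)$ at $T$.

*Proof.* (a) Away from $\xi=0$, the triple $(\phi,L,R)$ stays in a compact subset of $\{\phi>0\}$, and $P'$ is bounded. So $\omega=\infty$. Integrating the first equation in (2) over unit intervals shows that $P$ is bounded too.

The limit set of the orbit is therefore nonempty and invariant, and $M$ is constant on it. By Lemma 2 this constant is $0$. For $\xi<0$, put $\phi=P=L=0$ and $R=re^{\beta\xi}$. Then (2) holds on $\mathbb R$, with $\phi^m\in C^1$.

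(b) If $T=0$, then $r=1$. For small $\xi>0$, both $\phi$ and $L$ are small and positive, so $M<1$. This is a contradiction, so $T>0$.

Let $\mu=M(T)$. If $\mu=0$, then $X=0\ne\psi$ at $T$. Let $\mu>0$, and suppose that $|X|\le\mu$ just to the right of $T$. There $|Z|\le\mu$ by (7), and $|Y|<\mu$ by continuity, although $M$ is strictly increasing. So $|X|>\mu$ at a sequence of points decreasing to $T$. This gives $|X|=\mu$ and $X\psi\ge0$ at $T$. ∎

### Comparison with Aronson's wave

**Lemma 4.** Suppose that $\phi'>0$ on $(0,x)$, where $0<x\le\omega$.

(a) If $c+h>c_*$ on $(0,x)$, then $\liminf_{\xi\uparrow x}\psi>0$.

(b) If $c+h<c_*$ on $(0,x)$, then $\phi(x-)<1$.

*Proof.* Use $s=\phi$ as the variable, and set $\psi_*=0$ for $s\ge1$. Put $d=(c+h-c_*)s$ and $\Delta=c_*s-\psi_*-P$, so that
$$\psi=\psi_*+d+\Delta.$$
For $s<1$, equations (2) and (5) give
$$\frac{d\Delta}{ds}=\frac F{\psi_*}-\frac F\psi=A\,(\Delta+d),\qquad A=\frac F{\psi\psi_*}>0.$$
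Here $\Delta(0)=0$, and $A=O(s^{m-2})$ is integrable at $0$. By variation of constants, $\Delta$ and its derivative have the sign of $d$.

In case (a), $\Delta$ is positive and increasing. It continues to increase for $s\ge1$, where $P$ decreases. The claim follows from $\psi\ge\Delta$.

In case (b), $\Delta$ is negative and decreasing. Since $0<\psi<\psi_*+\Delta$ and $\psi_*(1)=0$, the variable $s$ stays away from $1$. ∎

**Lemma 5.**

(a) If $0<x<T$ and $\phi(x)=\max_{[0,x]}\phi$, then $h(x)>0$.

(b) Let $0<x\le T$, with $\phi<1$ on $(0,x)$ and $\phi(x-)=1$. Then $\phi'>0$ on $(0,x)$, and $c+h\ge c_*$ somewhere in $(0,x)$.

(c) If $c=c_*$ and $T>0$, then $T<\omega$ and $\psi(T)>0$.

*Proof.* (a) We have $L(x)=\alpha\int_0^xe^{-\alpha(x-y)}\phi(y)\,dy<\phi(x)$ and $\phi'(x)\ge0$. If $h(x)\le0$, then $Y\le L-1<X$ at $x$, so $M=\max\{-Y,X\}$. Thus $x$ is an escape point, which is impossible.

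(b) On $(0,x)$ we have $X<0$ and $Z<0$. Also $Y+Z<|X|$, since otherwise $Y\ge|X|+|Z|$ and (i) holds. By (4) and (6), every critical point of $\phi$ in $(0,x)$ is a strict local maximum. Since $\phi(x-)=1$, such a point would be followed by a local minimum. So there is none, and $\phi'>0$. Now apply Lemma 4(b).

(c) Let $x\in(0,T]$ be maximal with $\phi'>0$ on $(0,x)$. By (a), $h>0$ there, so $\liminf_{\xi\uparrow x}\psi>0$ by Lemma 4(a). As $\phi<2$ on $(0,T)$, the point $x$ is finite. Hence $x<\omega$ by Lemma 3(a). Thus $\psi(x)>0$, and maximality forces $x=T$. ∎

### Shooting

We use the Poincaré–Miranda theorem [7]. Suppose that two functions are continuous on a rectangle, the first with opposite signs on the left and right sides, and the second with opposite signs on the bottom and top. Then they have a common zero.

Suppose that $T<\omega$ for all $(c,r)\in\Omega$. Then $T$ is continuous on $\Omega$. Indeed, let $t$ be its value at one parameter, and let $\varepsilon>0$ be small. The inequalities $M(t\pm\varepsilon)>M(t)$ persist for nearby parameters and force $|T-t|<\varepsilon$. (If $t=0$, use only the plus sign.) Hence
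$$U=(X+\psi)(T),\qquad V=Y(T)$$
are continuous on $\Omega$. By Lemma 3(b) they have no common zero. On the four sides of $\Omega$ they behave as follows.

- **$r=0$.** Since $(e^{-\beta\xi}R)'\le0$, we have $R\le0$. So $V<0$.
- **$r=2$.** Since $Y(0)=1$ and $Y'(0)>0$, we have $T=0$. So $V>0$.
- **$c=c_*$ and $V=0$.** Lemmas 3(b) and 5(c) give $\psi(T)>0$ and $X(T)\ge0$. So $U>0$.
- **$c=c_0$ and $V=0$.** On $(0,T)$ we have $R<2$ and $L>0$, so $c+h<c_0+\chi=c_*$. By Lemma 5(b), $\phi$ does not reach $1$ on $(0,T]$. Thus $X(T)<0$, and $U<0$ by Lemma 3(b).

Let $\bar c=(c_0+c_*)/2$. By compactness, for large $C$ the function $U+C(c-\bar c)|V|$ is negative on the whole side $c=c_0$ and positive on the whole side $c=c_*$. It therefore has a common zero with $V$. At that point $U=V=0$, a contradiction.

So $T=\omega$ for some $(c,r)$, and Lemma 3(a) gives a semi-finite wave with $S:=\sup\phi\in[1,2)$. Lemma 5(c) shows that $c<c_*$. By (3), $h<\chi S/2$ on $(0,\infty)$. Lemma 5(b) with $x=\xi_1$ now gives $\phi'>0$ on $(0,\xi_1)$ and
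$$c>c_*-\chi S/2>c_*-\chi. \tag{8}$$
This proves Theorem A except for its last sentence.

## 4. The constant $2/3$

Assume (H), so that $\chi\le2c_*/(3\sigma)$. By (8), it suffices to show that $S\le\sigma$.

**A lower bound for $\sigma$.** By (5), $(\psi_*^2)'\ge-2F\ge-2am(1-s)$. Integrating up to $1$ gives
$$\psi_*\le\sqrt{am}\,(1-s).$$
Following [3], multiply the equation in (5) by an admissible $g$ and integrate:
$$c_*=\int_0^1\Big(-g'\psi_*+\frac{gF}{\psi_*}\Big)ds\ge J(g).$$
Equality holds exactly when the two terms agree, that is, when $-g'/g=F/\psi_*^2$. The right side is $O(s^{m-2})$ at $0$ and is at least $s^m/(1-s)$. So this equation has exactly one admissible solution, which is the maximizer. For it,
$$c_*=2\int_0^1(-g')\psi_*\,ds\le2\sqrt{am}\int_0^1(-g')(1-s)\,ds=2\sqrt{am}\,(\sigma-1). \tag{9}$$
In particular $\sigma>1$, so we may assume that $S>1$.

**An upper bound for $S$.** Choose $y$ with $\phi(y)=S$, and let $x$ be the last point before $y$ where $\phi=1$. By Lemma 5(a), $P(y)=(c+h(y))S\ge cS$. On $[x,y]$ put $I=P-P(y)$. Then $-I'=a\phi(\phi-1)\ge0$ and $I\ge0$, and
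$$m\phi^{m-2}\phi'=c+h-\frac P\phi\le\frac{\chi S}2-\frac IS.$$
Multiply by $-I'$ and integrate over $[x,y]$:
$$\frac{am(S-1)^2}2\le am\int_1^Ss^{m-1}(s-1)\,ds\le\frac{\chi S}2I(x)-\frac{I(x)^2}{2S}\le\frac{\chi^2S^3}8.$$
Using $S<2$, (H) and (9), we obtain
$$1-\frac1S\le\frac{\chi\sqrt S}{2\sqrt{am}}\le\frac{2\sqrt2}3\Big(1-\frac1\sigma\Big)<1-\frac1\sigma.$$
Hence $S<\sigma$, and Theorem A is proved. ∎

**Remark.** The edge regularity in [6, Theorem 2.4] also follows. With $q=P/\phi$, we have $m\phi'=\phi^{2-m}(c+h-q)$ and $q'=a(1-\phi)-q\phi'/\phi$. If $m\ge2$, then $\phi'(0+)\in(0,\infty]$, so $\phi''\notin L^1_{\rm loc}$. If $m<2$, then $\phi'(0+)=0$ and $|\phi''|\le C(1+\phi^{1-m}\phi')$ near $0$, so $\phi''\in L^1_{\rm loc}$.

## 5. Monotonicity: proof of Theorem B

### Part 1

Suppose that a semi-finite wave has $\phi\le1$, and use (2) and (3). Then $X,Y\le0$ and $Z<0$. Since $\chi\le a$, (4) shows that every critical point of $\phi$ in $(0,\infty)$ is a strict local maximum. As $\phi(+\infty)=1$, there is none. So $\phi$ is increasing, and $R\ge\phi$. By (2),
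$$(e^{\alpha\xi}h)'=\chi e^{\alpha\xi}(R-\phi)\ge0.$$
Hence $e^{\alpha\xi}h\ge h(0)>0$ for $\xi\ge0$.

The function $P$ is nondecreasing and $h\to0$, so $\psi\to c-P(+\infty)$. This limit is $0$ because $\phi$ is bounded. Therefore
$$E:=\alpha(1-\phi^m)+c-P\ge0.$$
From (2) and $1-\phi^m\le m(1-\phi)$,
$$
\begin{aligned}
E'+\alpha E&=\alpha^2(1-\phi^m)+(c\alpha-a\phi)(1-\phi)-\alpha h\phi\\
&\le(m\alpha^2+c\alpha-a\phi)(1-\phi)-\alpha h\phi.
\end{aligned}
$$
If $\alpha<\lambda$, then $m\alpha^2+c\alpha<a$. So $(e^{\alpha\xi}E)'\le-\alpha h(0)/2$ for all large $\xi$. This contradicts $E\ge0$. ∎

### Part 2

Take the wave of Section 3, for which $T=\infty$, and suppose that $\xi_1<\infty$. Put $w=1-\phi$ and $\ell=1-L$. Then $0<w<\ell$ on $(0,\xi_1)$, and $\ell(\xi_1)>0$. We first prove that
$$\psi\le m\lambda w+\chi\ell\qquad\text{on }(0,\xi_1). \tag{10}$$

On this interval $Y\le\ell$, since otherwise (i) holds. So $R-L=Y+\ell\le2\ell$. Together with Lemma 5(a), this gives $0<h\le\chi\ell$. Write
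$$\psi=G+m\lambda w+h\phi,\qquad G=c\phi-P-m\lambda w.$$
It remains to show that $G\le0$.

Since $\phi(\xi_1)=\phi(+\infty)$, the profile has a first critical point $y\ge\xi_1$. By Lemma 5(a),
$$P(\xi_1)\ge P(y)=(c+h(y))\phi(y)>c,$$
so $G(\xi_1)<0$. Wherever $G>0$ in $(0,\xi_1)$, we have $m\phi'\ge\psi>m\lambda w$, and hence
$$G'=(c+m\lambda)\phi'-a\phi w>(c\lambda+m\lambda^2-a)w=0.$$
A positive value of $G$ would therefore persist up to $\xi_1$. This proves (10).

Now define
$$\rho=\frac{H(\phi)\,w}{\ell},\qquad H(s)=\exp\int_0^s\frac{1-t^{m-1}}{1-t}\,dt.$$
The integrand lies between $0$ and $\min\{m,(1-t)^{-1}\}$, so $1\le H\le em$ on $[0,1]$. Thus $\rho(0)=1$ and $\rho(\xi_1)=0$. By (2), (10) and $\alpha\le1$,
$$\rho'=\rho\Big(\alpha-\frac{\alpha w}\ell-\frac\psi{mw}\Big)\ge(\alpha-\lambda)\rho-\rho^2-e\chi.$$
At the level $\rho=(\alpha-\lambda)/2\in(0,1)$, the right side equals
$$\tfrac14(\alpha-\lambda)^2-e\chi\ge(4-e)\chi>0.$$
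So $\rho$ cannot descend through this level, a contradiction. Hence $\xi_1=\infty$, and Theorem A gives $\phi<1$ and $\phi'>0$ on $(0,\infty)$. ∎

## References

1. D. G. Aronson, Density-dependent interaction–diffusion systems, in *Dynamics and Modelling of Reactive Systems*, Academic Press, 1980, 161–176.
2. A. Audrito and J. L. Vázquez, The Fisher–KPP problem with doubly nonlinear diffusion, *J. Differential Equations* 263 (2017), 7647–7708.
3. R. D. Benguria and M. C. Depassier, Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation, *Comm. Math. Phys.* 175 (1996), 221–227.
4. C. Henderson and M. Rezek, Traveling waves for the Keller–Segel–FKPP equation with strong chemotaxis, arXiv:2304.10024.
5. R. Huang, C. Jin, M. Mei and J. Yin, Existence and stability of traveling waves for degenerate reaction–diffusion equation with time delay, *J. Nonlinear Sci.* 28 (2018), 1011–1042.
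6. S. Ji, Z.-A. Wang, T. Xu and J. Yin, A reducing mechanism on wave speed for chemotaxis systems with degenerate diffusion, *Calc. Var. Partial Differential Equations* 60 (2021), article 178; arXiv:2005.04446.
7. C. Miranda, Un'osservazione su un teorema di Brouwer, *Boll. Un. Mat. Ital.* (2) 3 (1940), 5–7.
8. R. B. Salako and W. Shen, Traveling wave solutions for fully parabolic Keller–Segel chemotaxis systems with a logistic source, *Electron. J. Differential Equations* 2020, No. 53, 1–18.
9. W. Shen, Existence, uniqueness, stability, and monotonicity of traveling waves for repulsion/attraction chemotaxis models with logistic type source, arXiv:2605.04401.
10. J. I. Tello and M. Winkler, A chemotaxis system with logistic source, *Comm. Partial Differential Equations* 32 (2007), 849–877.
11. T. Ważewski, Sur un principe topologique de l'examen de l'allure asymptotique des intégrales des équations différentielles ordinaires, *Ann. Soc. Polon. Math.* 20 (1947), 279–313.
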